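# The shape of a single eigenfunction in the decaying potential model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakano found the limiting shape of an eigenfunction of $-d^2/dt^2+a(t)F(X_t)$ on $[0,n]$, with $a(t)\sim t^{-\alpha}$, when the eigenvalue is drawn at random from a macroscopic window. We remove the averaging and find the shape of the $k$-th eigenfunction for any deterministic bulk sequence $k=k(n)$. One formula covers every envelope with $a'\in L^1$ and $a\in L^p$ for some finite $p$. For $\alpha<1/2$ it resolves the Dirac limit into the exponential Brownian profile of Rifkind and Virág. Eigenfunctions at non-resonant energies are asymptotically independent. Consequently Nakano's theorem also holds conditionally on the potential.

## 1. Introduction

### 1.1 The model

Let $X$ be Brownian motion on a flat torus $\mathbb T$, with generator $L=\frac12\Delta$ and any initial law. Let $dx$ be normalized volume. Let $F\in C^\infty(\mathbb T)$ be real, nonconstant and of mean zero. Consider
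$$H_n=-\frac{d^2}{dt^2}+V(t),\qquad V(t)=a(t)F(X_t),$$
on $[0,n]$ with Dirichlet conditions. Denote its eigenvalues by $E_1<E_2<\cdots$ and its eigenfunctions by $\psi_k$. For $E_k>0$ put
$$R_k^2=\psi_k^2+\frac{(\psi_k')^2}{E_k},\qquad \mu_k(dt)=\frac{R_k(t)^2\,dt}{\int_0^nR_k^2}.$$
Let $\bar\mu_k$ be the image of $\mu_k$ under $t\mapsto t/n$. Define
$$\tau(\kappa)=\frac1{8\kappa^2}\int_{\mathbb T}|\nabla(L+2i\kappa)^{-1}F|^2dx>0,\qquad v(t)=\int_0^ta^2 .$$
Throughout, $U$ is uniform on $[0,1]$, $Z$ is an independent two-sided Brownian motion, and
$$Y(x)=Z(x)-|x|.$$

### 1.2 Previous results

The best result I know for this model is Nakano's [N, Theorem 1.1]. Suppose $a$ is smooth and decreasing with $a(t)\sim t^{-\alpha}$, and suppose $a'=O(t^{-\alpha-1})$ if $\alpha<1/2$. Choose $k$ *uniformly at random* among the indices with $E_k\in J$, where $J\subset(0,\infty)$ is a fixed compact interval. Then $(\sqrt{E_k},\bar\mu_k)$ converges in law to $(\kappa,\bar\mu)$, where $\kappa$ is uniform on $\sqrt J$ and

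- $\bar\mu$ is Lebesgue measure if $\alpha>1/2$;
- $\bar\mu(ds)\propto e^{2Y(\tau(\kappa)\log(s/U))}ds$ if $\alpha=1/2$;
- $\bar\mu=\delta_U$ if $\alpha<1/2$.

Here measures carry the vague topology. Nakano also finds the local point process of eigenvalues and shapes, and its intensity.

The profile $e^{2Y}$ was discovered by Rifkind and Virág [RV], for a uniformly chosen eigenvector of the discrete model with coupling $n^{-1/2}$. They conjectured that it is universal. Han [H] extended their theorem to mixed critical envelopes, again for a uniformly chosen eigenvector. Ducatez [D] obtained Brownian tails for a uniformly chosen eigenvector at fixed disorder.

Dumaz and Labbé obtained the profile for white-noise potentials at high energy [DL1, DL2]. They recently obtained it for the stochastic Dirac operator [DL3], where they also announce that this operator is a general small-disorder limit. These results describe point processes of eigenpairs and their intensities. I know of no earlier result giving this profile for a prescribed bulk index.

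### 1.3 New results

We assume only that $a\in C^1[0,\infty)$ is real and that, for some integer $p\ge3$,
$$\int_0^\infty\big(|a'|+|a|^p\big)\,dt<\infty. \tag{A}$$
This implies $a(t)\to0$. Nakano's envelopes satisfy (A) whenever $p>1/\alpha$.

Call $\kappa\in(0,\infty)^m$ *non-resonant* if $\nu\cdot\kappa\ne0$ for all $\nu\in\mathbb Z^m$ with $0<|\nu|_1\le p-1$. This is no restriction when $m=1$. When $p=3$, which covers $\alpha>1/3$, it just says that the $\kappa_j$ are distinct.

**Theorem 1.** Assume (A). Let $\kappa^0\in(0,\infty)^m$ be non-resonant, and put $\tau_j=\tau(\kappa_j^0)$. Let $k_j=k_j(n)$ be deterministic integers with $\pi k_j/n\to\kappa_j^0$. Let $t_n\to\infty$ with $t_n\le\sqrt n$. Given $X$, sample points $u_j$ independently from $\mu_{k_j}$.

For each $n$ one can couple $(X,u_1,\dots,u_m)$ with independent copies $(U_j,Y_j)_{j\le m}$ of $(U,Y)$ so that the following hold for every $j$.

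(a) $\mathbb P(u_j=nU_j)\to1$.

(b) In probability,
$$\sup_{t_n\le t\le n}\frac{\Big|\log\dfrac{R_{k_j}(t)}{R_{k_j}(u_j)}-Y_j\big(\tau_j(v(t)-v(u_j))\big)\Big|}{1+|v(t)-v(u_j)|}\longrightarrow0 .$$

(c) In probability,
$$\left\|\mu_{k_j}-\frac{e^{2Y_j(\tau_j(v(t)-v(nU_j)))}\,dt}{\int_0^ne^{2Y_j(\tau_j(v(s)-v(nU_j)))}\,ds}\right\|_{TV}\longrightarrow0 .$$

**Corollary 2.** Assume (A). Let $\pi k(n)/n\to\kappa>0$, and sample $u$ from $\mu_k$.

(i) If $t\,a(t)^2\to c\in[0,\infty)$, the density of $\bar\mu_k$ converges in law in $L^1[0,1]$ to the probability density proportional to $e^{2Y(c\tau(\kappa)\log(s/U))}$.

(ii) If $t\,a(t)^2\to\infty$, then $\bar\mu_k\Rightarrow\delta_U$ for the weak topology.

(iii) Suppose $t\,a(t)^2\to\infty$ and $a^2$ is regularly varying, for example $a\sim t^{-\alpha}$ with $\alpha<1/2$. Put
$$\Lambda=\frac1{\tau(\sqrt{E_k})\,a(u)^2},\qquad \rho(s)=\Lambda\,\frac{d\mu_k}{dt}(u+\Lambda s).$$
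Then $(u/n,\rho)\Rightarrow\big(U,\;e^{2Y}/\int_{\mathbb R}e^{2Y}\big)$ in $[0,1]\times L^1(\mathbb R)$.

For several indices with a non-resonant limit vector, the convergence is joint and the limits are independent.

**Corollary 3 (quenched limit).** Choose $k$ uniformly among the indices with $E_k\in J$. In each case of Corollary 2, let $\mathcal O_k$ be the object that converges. Then the *conditional* law of $(\sqrt{E_k},\mathcal O_k)$ given $X$ converges weakly, in probability, to a deterministic law. Under this law $\kappa$ is uniform on $\sqrt J$, and the second coordinate is the limit in Corollary 2.

Taking expectations in Corollary 3 recovers Nakano's theorem. The new points are the prescribed index, the independence, the quenched limit, the profile on the localization scale $n^{2\alpha}$, the stronger topologies and the general envelope. For $\alpha>1/2$, flatness of individual eigenfunctions already follows from [N, Lemma 2.1].

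**Remark.** One has $R_k^2-2\psi_k^2=((\psi_k\psi_k')'-V\psi_k^2)/E_k$, and $\mathbb E\int|a|\,d\mu_k\to0$ by (a). Integration by parts against Lipschitz functions therefore shows that both corollaries also hold for the normalized measure $\psi_k^2dt$, in the weak topology.

### 1.4 Method

Section 3 treats a small potential with a random boundary phase. The change of variables and the Girsanov tilt used there come from [RV]; see also [D]. The first-order correctors are those of [KU, KN]. We continue them to order $p-1$ and prove a local limit theorem for the lifted phase under the tilt. This is what allows the index to be prescribed.

Section 4 shows that an initial segment of the potential supplies such a random boundary phase, in total variation. It uses Malliavin's integration by parts, which was also applied to Prüfer phases in [DL2]. It also uses an argument on image measures in the spirit of Davydov and of Alexandrova, Bogachev and Pilipenko, which is proved here.

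## 2. Prüfer variables

For $\kappa>0$, write the solution of $-y''+Vy=\kappa^2y$ with $y(0)=0$ as $(y,y'/\kappa)=e^r(\sin\theta,\cos\theta)$, where $\theta_0=r_0=0$. With $b(\theta)=-\kappa^{-1}\sin^2\theta$,
$$\dot\theta=\kappa+Vb(\theta),\qquad \dot r=-\tfrac12Vb'(\theta). \tag{2.1}$$
By Sturm's theorem, $E_k=\kappa^2$ if and only if $\theta_n(\kappa)=k\pi$. Also $|\theta_n(\kappa)-\kappa n|\le\kappa^{-1}\|F\|_\infty\int_0^n|a|$. Hence
$$\sqrt{E_k}-\pi k/n\to0, \tag{2.2}$$
uniformly in the path $X$ and for $\pi k/n$ in compact subsets of $(0,\infty)$.

Differentiating (2.1) in $\kappa$ gives
$$\partial_\kappa\theta_t=\int_0^t\Big(1+\frac{V(u)\sin^2\theta_u}{\kappa^2}\Big)e^{2(r_u-r_t)}du
=2\int_0^te^{2(r_u-r_t)}\sin^2\theta_u\,du+\frac{\sin2\theta_t}{2\kappa}. \tag{2.3}$$
The second equality follows by differentiating $e^{2r}\sin2\theta$ in time.

Fix a closed cube $\mathcal K$, centred at $\kappa^0$, consisting of non-resonant vectors. For $\kappa\in\mathcal K$ we write $\theta^j,r^j,b_j$ for the quantities at $\kappa_j$, and $\theta=(\theta^j)_{j\le m}$.

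## 3. A small potential with a random boundary phase

A *configuration* on a compact interval $I$ is a pair $(u,f)\in I^m\times C(I)^m$. The distance between $(u,f)$ and $(u',f')$ is $1$ if $u\ne u'$. Otherwise it is
$$1\wedge\max_j\sup_{t\in I}\frac{|f_j(t)-f_j'(t)|}{1+|v(t)-v(u_j)|}.$$
Let $\mathcal W$ be the infimum of the expected distance over couplings of two laws. It satisfies the triangle inequality and is at most the total variation distance $d_{TV}$.

In the *model configuration*, $u$ is uniform on $I^m$ and $f_j(t)=Y_j(\tau_j(v(t)-v(u_j)))$, with $u,Y_1,\dots,Y_m$ independent.

In this section $X$ is stationary. We consider an arbitrary sequence of lengths $\ell$, envelopes $a\in C^1[0,\ell]$ and vectors $c\in\mathbb R^m$ such that
$$\varepsilon+\ell^{-1}+|c/\ell-\kappa^0|\to0,\qquad\text{where }\ \varepsilon=\sup|a|+\int_0^\ell(|a'|+|a|^p). \tag{3.1}$$
Fix a probability density $w\in C_c^\infty(\mathbb R^m)$. Let $\Omega$ have density $w$ and be independent of $X$. By (2.1) and (2.3), there is eventually a unique $\kappa\in\mathcal K$ with $\theta_\ell=c+\Omega$. Given $(X,\Omega)$, sample the $u_j$ independently, with densities proportional to $e^{2r^j}$.

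**Proposition 4.** The $\mathcal W$-distance between $(u,(r^j-r^j_{u_j})_j)$ and the model configuration on $[0,\ell]$ tends to $0$.

Since the sequence is arbitrary, this distance is at most $\delta$ whenever the quantity in (3.1) is below a threshold depending only on $\delta,w,F,p,\kappa^0$.

In §3.1 and §3.2, $\kappa\in\mathcal K$ and $u\in[0,\ell]^m$ are deterministic parameters. All $O(\cdot)$ bounds are deterministic and uniform in $\kappa,u,\ell,a$.

### 3.1 Correctors

Let $\mathcal P_q$ be the space of real functions $\sum_{|\nu|_1\le q}f_\nu(x)e^{2i\nu\cdot\theta}$ with $f_\nu\in C^\infty(\mathbb T)$. Write $\langle f\rangle$ for the mean in $(x,\theta)$, $\partial_j$ for $\partial_{\theta^j}$, and $\nabla$ for $\nabla_x$.

The operator $A_0=L+\sum_j\kappa_j\partial_j$ acts on $f_\nu$ as $L+2i\nu\cdot\kappa$. By non-resonance it is invertible on the mean-zero elements of $\mathcal P_q$ for $q\le p-1$, with inverse smooth in $\kappa$. The generator of $(X,\theta)$ is $A=A_0+aF\sum_jb_j\partial_j$.

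**The tilt.** For $S\subset\{1,\dots,m\}$ define
$$h_0=1,\qquad h_{q+1}=-A_0^{-1}\Big[F\sum_{j\in S}\partial_j(b_jh_q)\Big],\qquad h^S=\sum_{q=0}^{p-1}a^qh_q .$$
The bracket has mean zero, so $h_q\in\mathcal P_q$ is well defined for $q\le p-1$. It does not depend on $\theta^j$ for $j\notin S$. Therefore
$$\frac{Ah^S}{h^S}=-aF\sum_{j\in S}b_j'+O(|a|^p)=2\sum_{j\in S}\dot r^j+O(|a|^p).$$
Put $S(t)=\{j:u_j\le t\}$ and $\beta_t=\nabla\log h^{S(t)}(a(t),X_t,\theta_t)$. Define a probability measure $\mathbb Q=\mathbb Q_{\kappa,u}$ by
$$\frac{d\mathbb Q}{d\mathbb P}=\exp\Big(\int_0^\ell\beta\cdot dX-\frac12\int_0^\ell|\beta|^2dt\Big).$$
Apply Itô's formula to $\log h^S$ on each of the at most $m+1$ intervals where $S(t)$ is constant. Since $\log h^S=O(|a|)$ and $\partial_a\log h^S=O(1)$, we obtain the pathwise estimate
$$\frac{d\mathbb Q}{d\mathbb P}=(1+O(\varepsilon))\prod_je^{2(r^j_{u_j}-r^j_\ell)}. \tag{3.2}$$

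By Girsanov's theorem, $dX=dB+\beta\,dt$ with $B$ a $\mathbb Q$-Brownian motion. The generator becomes
$$A^S=A+\nabla\log h^S\cdot\nabla=\sum_{q=0}^{p-1}a^qA_q+O(|a|^p).$$
For $q\ge1$, $A_q$ is a first-order operator with coefficients in $\mathcal P_q$. In particular, $A_1=F\sum_jb_j\partial_j+\nabla h_1\cdot\nabla$.

**Martingale decomposition.** Let $f$ be $Fb_j$ or $-\frac12Fb_j'$. Both are mean-zero elements of $\mathcal P_1$. Set $g_1=-A_0^{-1}f$. For $2\le q\le p-1$ set
$$e_q=\sum_{i=1}^{q-1}A_ig_{q-i}\in\mathcal P_q,\qquad \lambda_q=\langle e_q\rangle,\qquad g_q=-A_0^{-1}(e_q-\lambda_q).$$
Then $g=\sum_{q=1}^{p-1}a^qg_q$ satisfies $af+A^Sg=\sum_{q=2}^{p-1}\lambda_qa^q+O(|a|^p)$. Itô's formula gives
$$\int_0^taf\,ds=\int_0^t\sum_{q=2}^{p-1}\lambda_qa^q\,ds+\int_0^t\nabla g\cdot dB+O(\varepsilon), \tag{3.3}$$
where $g$ and $\lambda_q$ are taken with $S=S(s)$. Call the stochastic integral $M^j_t$ when $f=Fb_j$, and $N^j_t$ when $f=-\frac12Fb_j'$.

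With $G_j=(L+2i\kappa_j)^{-1}F$, the corresponding first correctors are
$$g_1^{\theta,j}=\frac{L^{-1}F-\operatorname{Re}(e^{2i\theta^j}G_j)}{2\kappa_j},\qquad g_1^{r,j}=-\frac{\operatorname{Im}(e^{2i\theta^j}G_j)}{2\kappa_j}.$$
Let $\mathsf q(x,\theta)$ be the Gram matrix of their $2m$ gradients. Its entries lie in $\mathcal P_2$. The quadratic variation matrix of $(M,N)$ has time derivative $a^2\mathsf q+O(|a|^3)$. Averaging gives
$$\langle\mathsf q\rangle=\begin{pmatrix}\Sigma&0\\0&\operatorname{diag}\tau(\kappa_j)\end{pmatrix},\qquad \Sigma_{jl}=\tau(\kappa_j)\delta_{jl}+\frac{\langle|\nabla L^{-1}F|^2\rangle}{4\kappa_j\kappa_l}.$$
Thus $\Sigma=\Sigma(\kappa)$ is uniformly positive definite on $\mathcal K$.

We need $\lambda_2$ for $f=-\frac12Fb_j'$ and $g_1=g_1^{r,j}$. Integration by parts gives
$$\langle Fb_j\partial_jg_1\rangle=2\langle fg_1\rangle=-2\langle g_1A_0g_1\rangle=\langle|\nabla g_1|^2\rangle=\tau(\kappa_j).$$
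Also $h_1=-2\sum_{l\in S}g_1^{r,l}$. Hence $\lambda_2=\tau(\kappa_j)$ if $j\notin S$, and $\lambda_2=-\tau(\kappa_j)$ if $j\in S$. So (3.3) yields
$$r^j_t-r^j_{u_j}=N^j_t-N^j_{u_j}-(\tau(\kappa_j)+O(\varepsilon))\,|v(t)-v(u_j)|+O(\varepsilon), \tag{3.4}$$
$$\theta_\ell=\Theta(\kappa)+M_\ell+O(\varepsilon). \tag{3.5}$$
Here $\Theta$ is deterministic and depends also on $u$. Since the $\lambda_q$ are smooth in $\kappa$,
$$\Theta=\ell(\kappa+O(\varepsilon)),\qquad D_\kappa\Theta=\ell(I+O(\varepsilon)). \tag{3.6}$$

### 3.2 A local limit theorem

Let $(\mathcal F_t)$ be the filtration of $X$, and let $\gamma_\Sigma$ be the centred Gaussian law with covariance $\Sigma$. Put
$$\sigma(s,t)=(1+v(t)-v(s))^{1/2}.$$
Let $P_\sigma(y)=c_m\sigma(\sigma^2+|y|^2)^{-(m+1)/2}$ be the Poisson kernel on $\mathbb R^m$. We use three elementary facts:

- $P_\sigma*P_{\sigma'}=P_{\sigma+\sigma'}$;
- $P_\sigma(y+x)\le C(1+|x|)^{m+1}P_\sigma(y)$ for $\sigma\ge1$;
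- $P_{\sigma'}\le K^mP_\sigma$ if $K^{-1}\le\sigma'/\sigma\le K$.

**Lemma 5.** For small $\varepsilon$, the following hold for all $0\le s\le t\le\ell$ and $y\in\mathbb R^m$.

(i) For $\rho\ge1$,
$$\mathbb Q[P_\rho(M_t-M_s-y)\mid\mathcal F_s]\le CP_{\rho+\sigma(s,t)}(y).$$

(ii) Let $\zeta:[0,\ell]\to\mathbb R^m$ be a deterministic step function with at most $K$ steps, $|\zeta|\le K$ and $\int|\zeta|\,dv\le K$. Then
$$\Big|\mathbb Q\big[w(M_\ell-y)e^{i\int\zeta\cdot dN}\big]-e^{-\frac12\sum_j\tau(\kappa_j)\int\zeta_j^2dv}(w*\gamma_{v(\ell)\Sigma})(-y)\Big|\le C_K\varepsilon^{1/p}P_{\sigma(0,\ell)}(y).$$

(iii) If $\Xi\ge0$ is $\mathcal F_t$-measurable and $\mathbb Q[\Xi^2\mid\mathcal F_s]\le\delta^2$, then
$$\mathbb Q[\Xi\,P_1(M_\ell-y)]\le C\delta\,\sigma(s,t)^{2m+1}P_{\sigma(0,\ell)}(y).$$

*Proof.* Fix $\phi\in C_c^\infty(\mathbb R^m)$, and fix $\zeta$ as in (ii). For $z\in[s,t]$ put
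$$f_z=\phi*\gamma_{(v(t)-v(z))\Sigma},\qquad \mathcal E_z=\exp\Big(i\int_s^z\zeta\cdot dN+\frac12\sum_j\tau(\kappa_j)\int_s^z\zeta_j^2dv\Big).$$
Then $|\mathcal E_z|\le C$. For $0\le k\le4$ we also have
$$|D^kf_z|\le C\sigma(z,t)^{-k}P_{\sigma(z,t)}.$$
To see this, put the derivatives on $\phi$ when $v(t)-v(z)\le1$, and on the Gaussian otherwise.

Evaluate $f_z$ and its derivatives at $M_z-M_s-y$. By Itô's formula, the drift of $\mathcal E_zf_z$ is
$$H:\big(a^2(\mathsf q-\langle\mathsf q\rangle)+O(|a|^3)\big),\qquad H=\frac{\mathcal E}2\begin{pmatrix}D^2f&i\,Df\otimes\zeta\\ i\,\zeta\otimes Df&-f\,\zeta\otimes\zeta\end{pmatrix},$$
where the colon is the entrywise pairing of matrices. Set
$$\mathfrak h_z=(\sigma(z,t)^{-2}+|\zeta_z|)\,P_{\sigma(z,t)}(M_z-M_s-y).$$
Then $H=O(\mathfrak h)$. On each step of $\zeta$, $H$ has drift $O(a^2\mathfrak h)$ and diffusion coefficient $O(|a|\mathfrak h)$.

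The process $\Upsilon_z=[A_0^{-1}(\mathsf q-\langle\mathsf q\rangle)](X_z,\theta_z)$ is bounded. It has drift $\mathsf q-\langle\mathsf q\rangle+O(|a|)$ and bounded diffusion coefficient. So on each step of $\zeta$, the process
$$\mathcal E_zf_z-a(z)^2H_z:\Upsilon_z$$
has drift $O((|aa'|+|a|^3)\mathfrak h)$. Its martingale part has bounded coefficients. The terms $a^2H:\Upsilon$ at the ends of the steps are $O(\varepsilon^2\mathfrak h)$.

Hölder's inequality for the measure $dv=a^2dz$ gives
$$\int_s^t\frac{|a|^3\,dz}{\sigma(z,t)^2}\le\Big(\int|a|^pdv\Big)^{1/p}\Big(\int_0^\infty(1+x)^{-p/(p-1)}dx\Big)^{1-1/p}\le C\varepsilon^{1/p}.$$
Also $\int|a|^3|\zeta|\,dz\le K\varepsilon$ and $\int|aa'|\le\varepsilon^2$. Altogether,
$$\big|\mathbb Q[\mathcal E_t\,\phi(M_t-M_s-y)\mid\mathcal F_s]-f_s(-y)\big|\le C\varepsilon^{1/p}\sup_{s\le z\le t}\big\|\mathbb Q[P_{\sigma(z,t)}(M_z-M_s-y)\mid\mathcal F_s]\big\|_\infty. \tag{3.7}$$

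Let $C_*$ be the least constant such that, for all $s,t,y$,
$$\mathbb Q(|M_t-M_s-y|\le1\mid\mathcal F_s)\le C_*P_{\sigma(s,t)}(y)\quad\text{a.s.}$$
It is finite, because (3.3) bounds $M$ by a deterministic constant depending on $\ell$. For $\rho\ge1$ we have $P_\rho\le C\,\mathbf 1_{\{|\cdot|\le1\}}*P_\rho$. Hence (i) holds with constant $CC_*$.

Since $\sigma(s,t)\le\sigma(s,z)+\sigma(z,t)\le2\sigma(s,t)$, the right side of (3.7) is at most $C\varepsilon^{1/p}C_*P_{\sigma(s,t)}(y)$. Take $\zeta=0$ and a fixed $\phi\ge\mathbf 1_{\{|\cdot|\le1\}}$. This gives $C_*\le C+C\varepsilon^{1/p}C_*$, so $C_*\le2C$ for small $\varepsilon$. This proves (i). Then (3.7) with $\phi=w$ proves (ii).

For (iii), put $\rho=1+\sigma(t,\ell)$ and apply (i) on $[t,\ell]$:
$$\mathbb Q[\Xi P_1(M_\ell-y)]\le C\,\mathbb Q[\Xi P_\rho(M_t-y)]\le C\,\mathbb Q[\Xi\,(1+|M_t-M_s|)^{m+1}P_\rho(M_s-y)].$$
Apply the Cauchy–Schwarz and Burkholder–Davis–Gundy inequalities given $\mathcal F_s$, and then (i) on $[0,s]$. The result is at most $C\delta\sigma(s,t)^{m+1}P_{\rho+\sigma(0,s)}(y)$. Finally,
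$$\sigma(0,\ell)/\sigma(s,t)\le\rho+\sigma(0,s)\le3\sigma(0,\ell),$$
and the third fact about $P_\sigma$ gives (iii). ∎

### 3.3 Proof of Proposition 4

Given $X$, change variables from $\Omega$ to $\kappa$. By (2.3) and (3.2), the joint law of $(u,\kappa,X)$ is
$$w(\theta_\ell-c)\prod_j\frac{\partial_{\kappa_j}\theta^j_\ell\;e^{2r^j_{u_j}}}{\int_0^\ell e^{2r^j}}\,du\,d\kappa\,d\mathbb P=(1+O(\varepsilon))\,w(\theta_\ell-c)\,du\,d\kappa\,d\mathbb Q_{\kappa,u}.$$
Put $y=c-\Theta(\kappa)$ and $\sigma=\sigma(0,\ell)$. Define the measure
$$\Pi_u=\ell^m\,w(M_\ell-y)\,\mathbf 1_{\mathcal K}(\kappa)\,d\kappa\,d\mathbb Q_{\kappa,u}.$$
By (3.6), the map $\kappa\mapsto y$ is injective on $\mathcal K$, with absolute Jacobian $\ell^m(1+O(\varepsilon))$. Its image contains a ball about $0$ with radius proportional to $\ell$. In particular,
$$\ell^m\int_{\mathcal K}P_\sigma(y)\,d\kappa\le2. \tag{3.8}$$

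By (3.5), $|w(\theta_\ell-c)-w(M_\ell-y)|\le C\varepsilon P_1(M_\ell-y)$. Lemma 5(i) and (3.8) now show that the joint law is within $O(\varepsilon)$ of $\ell^{-m}du\,\Pi_u$ in total variation. On the support of $\Pi_u$, $\theta_\ell-c$ is bounded, so $\kappa\to\kappa^0$ uniformly there.

Now let $u$ vary arbitrarily along the sequence. Define $\tilde N^j$ on $[-v(u_j),v(\ell)-v(u_j)]$ by
$$\tilde N^j(v(t)-v(u_j))=N^j_t-N^j_{u_j}.$$
This is well defined, since $N$ is constant wherever $v$ is. Extend $\tilde N^j$ continuously to $\mathbb R$ by constants. We establish three properties under $\Pi_u$.

*Finite-dimensional laws.* Integrate Lemma 5(ii) against $\ell^md\kappa$. The error tends to $0$ by (3.8). Since $\sigma=O(\sqrt\ell)$, the region $|y|>\ell^{3/4}$ contributes $o(1)$. On the remaining region $\kappa\to\kappa^0$ uniformly. There, replacing $\Sigma(\kappa)$ and $\tau(\kappa_j)$ by their values at $\kappa^0$ changes the main term by $o(1)P_\sigma(y)$. Change variables to $y$ and use $\int w*\gamma=1$. This gives
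$$\Pi_u\big[e^{i\int\zeta\cdot dN}\big]=\exp\Big(-\frac12\sum_j\tau_j\int\zeta_j^2dv\Big)+o(1). \tag{3.9}$$
Every fixed linear combination of values $\tilde N^j(x)$ has the form $\int\zeta\cdot dN$ with $\zeta$ as in Lemma 5(ii). Taking $\zeta=0$ shows that the mass of $\Pi_u$ tends to $1$, so we may normalize $\Pi_u$.

*Local tightness.* Lemma 5(iii) with $\Xi=|N^j_t-N^j_s|^4$, together with (3.8), gives
$$\Pi_u\big[|\tilde N^j(x)-\tilde N^j(x')|^4\big]\le C|x-x'|^2\qquad(|x-x'|\le1).$$

*Tails.* Fix $\eta>0$ and an integer $i\ge1$. Let $\Xi$ be the indicator of $\{\sup_{|x|\le i}|\tilde N^j(x)|>\eta i\}$. This event concerns increments of $N$ in an interval $[s,t]$ with $v(t)-v(s)\le2i$. The exponential martingale inequality gives $\mathbb Q[\Xi\mid\mathcal F_s]\le2e^{-c_1\eta^2i}$. By Lemma 5(iii) and (3.8),
$$\Pi_u[\Xi]\le Ci^{m+1/2}e^{-c_1\eta^2i/2},$$
which is summable in $i$.

The last two properties make $\tilde N^j$ tight in the separable Banach space of continuous functions $f(x)=o(|x|)$, with norm $\sup|f(x)|/(1+|x|)$.

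Take independent copies $Z_j$ of $Z$. Let $\tilde Z^j$ be $Z_j(\tau_j\,\cdot)$, restricted to the same interval as $\tilde N^j$ and extended by constants. Pass to any subsequence along which the endpoints of these intervals converge in $[-\infty,\infty]$. By (3.9), $(\tilde N^j)_j$ and $(\tilde Z^j)_j$ have the same limit law. Skorokhod's theorem then couples them so that their difference tends to $0$ in probability in this norm.

By (3.4), the $\mathcal W$-distance between the configuration under $\Pi_u$ and the model configuration given $u$ tends to $0$. As $u$ was arbitrary, this convergence and that of the mass of $\Pi_u$ are uniform in $u$. Integrating over $u$, with a measurable choice of couplings, proves the proposition. ∎

## 4. The potential randomizes its own boundary phase

We return to the setting of Theorem 1. For an integer $T$ put
$$\Phi_T=(\theta_T(\kappa_j^0))_j,\qquad \Phi_{T,n}=\big(\theta_T(\sqrt{E_{k_j}})\big)_j,\qquad X^T=(X_t)_{t\ge T}.$$

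**Proposition 6.** Suppose $a\notin L^1$, and let $\delta>0$. There is a probability density $w\in C_c^\infty(\mathbb R^m)$ such that, for all large $T$,
$$\limsup_n d_{TV}\big((\Phi_{T,n},X^T),(\Phi'-\Omega,X')\big)\le4\delta,\qquad \limsup_n\mathbb E\,\mu_{k_j}([0,T])\le\delta .$$
Here $\Phi',\Omega,X'$ are independent, $\Omega$ has density $w$, and $X'$ is a stationary Brownian motion. The vector $\Phi'$ is bounded and depends on $T$ but not on $n$.

It is essential that $w$ does not depend on $T$.

*Proof.* **Step 1: Gaussian coordinates.** We first choose a window $[T_0,T]$.

- If $a\notin L^2$, let $T_0$ be the largest integer with $\int_{T_0}^Ta^2\ge1$. Then $T_0\to\infty$ and $\int_{T_0}^Ta^2\to1$ as $T\to\infty$.
- If $a\in L^2$, let $T_0$ be a large fixed integer.

In both cases $\int_{T_0}^Ta^2\le2$, and $\sup_{t\ge T_0}|a|$ is as small as we need.

Choose $x_0\in\mathbb T$ and a unit vector $\mathbf e$ with $\partial_{\mathbf e}F(x_0)\ne0$. Let $\mathcal T$ be the span of the functions $1$, $\cos2\kappa_j^0t$ and $\sin2\kappa_j^0t$ on $[0,1]$. Choose finitely many $\chi_d\in C_c^\infty(0,1)$, with derivatives orthonormal in $L^2$, such that $\varphi\mapsto(\int\varphi\chi_d)_d$ is injective on $\mathcal T$.

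For integers $T_0\le i<T$, let $\xi_{i,d}=\int\chi_d'(t-i)\,\mathbf e\cdot dX_t$. Then
$$X_t=\bar X_t+\mathbf e\sum_{i,d}\xi_{i,d}\,\chi_d(t-i),$$
where $\xi$ is a standard Gaussian vector independent of the path $\bar X$. Note that $X^T$ is a function of $\bar X$. For fixed $\bar X$ we have $\Phi_T=f(\xi)$ with $f$ smooth. Put $\Gamma=Df\,(Df)^{\mathsf T}$.

Let $\mathcal B\ge1$ be the largest norm of a transfer matrix for $(y,y'/\kappa_j^0)$, over all $j$ and all pairs of times in $[T_0,T]$. For any initial phase at $T_0$, Itô's formula for $a\,g_1^{r,j}$ gives
$$r^j_t-r^j_{T_0}=\int_{T_0}^ta\nabla g_1^{r,j}\cdot dX+O(1).$$
The martingale has bounded quadratic variation, so its supremum has Gaussian tails. Apply this to two basis vectors, and recall that a matrix in $SL_2(\mathbb R)$ has the same norm as its inverse. It follows that every moment of $\mathcal B$ is bounded uniformly in $T$.

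Put $\alpha_i=\int_i^{i+1}|a|$, so that $\sum\alpha_i^2\le2$. Normalize the solution vector to have length $1$ at $T_0$. By Duhamel's formula, its first $\xi$-derivatives at time $T$ are $O(\mathcal B^2\alpha_i)$. Its second derivatives are $O(\mathcal B^3(\alpha_i\alpha_{i'}+\alpha_i\mathbf 1_{i=i'}))$. Its length is at least $\mathcal B^{-1}$. Therefore
$$|\partial_{i,d}\partial_{i',d'}f|\le C\mathcal B^6(\alpha_i\alpha_{i'}+\alpha_i\mathbf 1_{i=i'}),\qquad\text{and so}\qquad\sup_T\mathbb E\|D^2f\|_{HS}^2<\infty. \tag{4.1}$$

**Step 2: nondegeneracy.** From (2.1),
$$\partial_{i,d}f_j=-\frac1{\kappa_j^0}\int_i^{i+1}a(t)\,\partial_{\mathbf e}F(X_t)\,\chi_d(t-i)\,e^{2(r^j_t-r^j_T)}\sin^2\theta_t^j\,dt .$$
In particular, $\operatorname{tr}\Gamma\le C\mathcal B^4$.

For $z\in\mathbb R^m$ put $z_j'=z_je^{2(r_i^j-r_T^j)}/\kappa_j^0$, so that $|z'|\ge C^{-1}\mathcal B^{-2}|z|$. The function
$$t\mapsto\sum_jz_j'\sin^2(\theta_i^j+\kappa_j^0t)$$
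lies in $\mathcal T$. Its norm is at least $C^{-1}|z'|$, because the $\kappa_j^0$ are distinct and positive.

On $[i,i+1]$, the quantities $r^j_t-r^j_i$ and $\theta^j_t-\theta^j_i-\kappa^0_j(t-i)$ are $O(\sup_{t\ge T_0}|a|)$. Also $|a(t)-a(i)|\le\eta_i:=\int_i^{i+1}|a'|$.

Call $i$ *good* if $X$ stays in a fixed small ball about $x_0$ during $[i,i+1]$. If this ball and $\sup_{t\ge T_0}|a|$ are small enough, there are constants $c_0,C_0>0$ such that every good $i$ satisfies
$$\Big(\sum_d(z\cdot\partial_{i,d}f)^2\Big)^{1/2}\ge(c_0|a(i)|-C_0\eta_i)\,|z'| .$$
Thus
$$\Gamma\ge C^{-1}\mathcal B^{-4}\mathcal S_T\,I,\qquad \mathcal S_T=\sum_{\substack{T_0\le i<T\\ i\text{ good}}}\omega_i,\qquad \omega_i=(c_0|a(i)|-C_0\eta_i)_+^2 .$$

Suppose $a\notin L^2$. Over the window, $\sum\eta_i^2\to0$, so $\sum\omega_i\to c_0^2$ and $\max\omega_i\to0$. The good events have exponentially decaying covariances, and their probabilities converge to a positive number. By Chebyshev's inequality, $\mathcal S_T$ converges in probability to a positive constant.

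Suppose $a\in L^2$. Infinitely many $\omega_i$ are positive, since otherwise $\sum\eta_i<\infty$ would give $a\in L^1$. The probability that $i$ is good, given the path up to time $i-1$, is bounded below. Hence $\mathcal S_T$ increases to an almost surely positive limit.

In either case there is a compact set $\mathcal G$ of positive definite matrices with
$$\mathbb P(\Gamma\notin\mathcal G)\le\delta\qquad\text{for all large }T. \tag{4.2}$$

**Step 3: smoothing, uniformly in $T$.** Let $\varrho$ be a smooth function on symmetric matrices, with values in $[0,1]$, equal to $1$ on $\mathcal G$ and compactly supported in the positive definite cone. Define the vector fields
$$W_j=\varrho(\Gamma)\sum_l(\Gamma^{-1})_{jl}\nabla_\xi f_l.$$
Then $|W_j|\le C_\delta$ and $\|DW_j\|_{HS}\le C_\delta\|D^2f\|_{HS}$. These constants do not depend on the dimension of $\xi$.

Let $g(\phi,X^T)$ satisfy $|g|\le1$ and be $C^1$ in $\phi$ with bounded gradient. For $z\in\mathbb R^m$, Gaussian integration by parts gives
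$$\mathbb E[\varrho(\Gamma)\,\partial_jg(\Phi_T+z,X^T)]=\mathbb E[g(\Phi_T+z,X^T)(\xi\cdot W_j-\operatorname{div}W_j)].$$
We use the standard inequality [Nu, §1.3]
$$\mathbb E(\xi\cdot W-\operatorname{div}W)^2\le\mathbb E|W|^2+\mathbb E\|DW\|_{HS}^2.$$
By (4.1), it bounds the preceding expectation by a constant $C_\delta$, uniformly in $T$. Integrating along a segment and using (4.2),
$$d_{TV}\big((\Phi_T,X^T),(\Phi_T+z,X^T)\big)\le\delta+C_\delta|z| .$$
Choose $w$ supported in $\{|z|\le\delta/C_\delta\}$, and take $\Omega$ independent of $X$. Then
$$d_{TV}\big((\Phi_T,X^T),(\Phi_T-\Omega,X^T)\big)\le2\delta. \tag{4.3}$$

Choose integers $T_1=T_1(T)\to\infty$ so slowly that $\int_{T-T_1}^T|a|\to0$. Put $\Phi'=\Phi_{T-T_1}+T_1\kappa^0$. By (2.1), $\Phi'-\Phi_T\to0$ uniformly. Since $w$ is smooth, replacing $\Phi_T-\Omega$ by $\Phi'-\Omega$ costs $o(1)$ in total variation, jointly with $X^T$.

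Given the path up to time $T-T_1$, the law of $X^T$ is within $o(1)$ of the stationary law in total variation. So for large $T$,
$$d_{TV}\big((\Phi_T-\Omega,X^T),(\Phi'-\Omega,X')\big)\le\delta. \tag{4.4}$$

**Step 4: from $\kappa^0$ to the eigenvalues.** The last expression in (2.3) tends to infinity with $t$, uniformly in the path and locally uniformly in $\kappa$. Indeed, on any final interval of fixed length, $r$ is asymptotically constant and $\theta$ is asymptotically linear. Fix $T$ so large that $\partial_\kappa\theta_T\ge1$ near each $\kappa^0_j$, and let $n\to\infty$.

Put $\ell=n-T$. Let $\hat\theta,\hat r$ be the Prüfer variables of the reflected potential $V(n-s)$, $0\le s\le\ell$. They do not depend on $\xi$. Since $b$ is even and $\pi$-periodic, $\sqrt{E_{k_j}}$ is the solution of
$$\theta_T(\kappa)+\hat\theta_\ell(\kappa)=k_j\pi . \tag{4.5}$$
At this value of $\kappa$, $\log R_{k_j}(n-s)-\hat r_s$ is constant in $s$. For large $T$, (2.3) gives $\partial_\kappa\hat\theta_\ell>0$.

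Fix $\bar X$ and write $\Phi_{T,n}=f_n(\xi)$. By (2.2), $f_n\to f$ locally uniformly. Implicit differentiation of (4.5) gives, locally uniformly,
$$\nabla_\xi f_{n,j}=\lambda_{n,j}\,(\nabla_\xi f_j+o(1)),\qquad \lambda_{n,j}=\frac{\partial_\kappa\hat\theta_\ell}{\partial_\kappa\theta_T+\partial_\kappa\hat\theta_\ell}\bigg|_{\kappa=\sqrt{E_{k_j}}}\in(0,1).$$

Near any point of the open set $O=\{\det\Gamma>0\}$, choose coordinates $(y,z)$ in which $f=y$. Consider a closed ball $D$ in $y$ and a compact box in $z$ whose product lies in the chart. Uniformly on this product,
$$f_n(y,z)\to y,\qquad|\det D_yf_n|=(1+o(1))\prod_j\lambda_{n,j}.$$
Apply Brouwer's theorem to the maps $y\mapsto y'+y-f_n(y,z)$. It shows that $f_n(D,z)$ contains a concentric ball $D_n\subset D$ with $|D_n|\to|D|$. By the area formula, every Borel set $A\subset\mathbb R^m$ then satisfies
$$|A\cap D_n|\le(1+o(1))\int_{\{y\in D:\,f_n(y,z)\in A\}}\prod_j\lambda_{n,j}\,dy. \tag{4.6}$$

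Since $\lambda_{n,j}<1$, the image of $\mathrm{Leb}|_D$ under $f_n(\cdot,z)$ dominates $(1-o(1))\mathrm{Leb}|_{D_n}$. Its mass is $|D|$, so it converges to $\mathrm{Leb}|_D$ in total variation. Taking $A=\mathbb R^m$ in (4.6) also shows that $\lambda_{n,j}\to1$ in measure.

The finite signed measures $\nu$ with $\|(f_n)_*\nu-f_*\nu\|_{TV}\to0$ form a norm-closed linear space. It contains the coordinate Lebesgue measure on each of the products above. It therefore contains every finite absolutely continuous measure on $O$, including the restriction of the Gaussian measure. Integrating over $\bar X$ and using (4.2),
$$\limsup_nd_{TV}\big((\Phi_{T,n},X^T),(\Phi_T,X^T)\big)\le\mathbb P(\det\Gamma=0)\le\delta .$$
Together with (4.3) and (4.4), this proves the first assertion.

Finally, by (2.3) and $\partial_\kappa\theta_T\ge1$,
$$\mu_{k_j}([0,T])\le\frac{C_TR_{k_j}(T)^2}{\int_T^nR_{k_j}^2}\le\frac{2C_T}{\partial_\kappa\hat\theta_\ell}\le2C_T\frac{1-\lambda_{n,j}}{\lambda_{n,j}} .$$
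This tends to $0$ in probability on $\{\det\Gamma>0\}$, which proves the second assertion. ∎

## 5. Proofs of the main results

### Theorem 1(a) and (b)

Suppose first that $a\in L^1$. By (2.1), the oscillation of $\log R_{k_j}$ is $O(1)$ on $[0,n]$ and $o(1)$ on $[t_n,n]$, uniformly in $X$. So $\mu_{k_j}$ is within $o(1)$ of the uniform law in total variation, uniformly in $X$. Also $v(n)-v(t_n)\to0$. Both statements follow.

Now suppose $a\notin L^1$, and fix $\delta>0$. Take $w$ from Proposition 6. Then take $T$ so large that Proposition 6 applies and
$$\sup_{t\ge T}|a|+\int_T^\infty(|a'|+|a|^p)$$
is less than half the threshold of Proposition 4 for $(\delta,w)$.

Sample each $u_j$ from $\mu_{k_j}$ conditioned on $[T,n]$. This changes the law of $(X,u)$ by at most $m\delta+o(1)$ in total variation. By (4.5), the resulting configuration on $[T,n]$ is obtained from $(\Phi_{T,n},X^T)$ by solving
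$$\hat\theta_\ell(\kappa_j)=k_j\pi-(\Phi_{T,n})_j$$
and then sampling from $e^{2\hat r(\kappa_j)}$.

Replace $(\Phi_{T,n},X^T)$ by $(\Phi'-\Omega,X')$. This costs at most $4\delta+o(1)$. Conditionally on $\Phi'$, we are now in the setting of Proposition 4, with envelope $a(n-\cdot)$ and $c=\pi(k_j)_j-\Phi'$. Indeed, stationary Brownian motion is reversible, and $c/\ell\to\kappa^0$ uniformly because $\Phi'$ is bounded.

The process $Y(-\,\cdot)$ has the same law as $Y$, so reflection carries one model configuration to the other. The configuration on $[T,n]$ is therefore within $5\delta+o(1)$ of the model in $\mathcal W$.

The uniform laws on $[T,n]^m$ and $[0,n]^m$ differ by $o(1)$, and eventually $t_n\ge T$. Since $\delta$ was arbitrary, a diagonal choice of couplings proves (a) and (b). ∎

### Theorem 1(c)

Drop the index $j$. Put $u=nU$, $x(t)=v(t)-v(u)$ and $g(t)=e^{2Y(\tau x(t))}$. Almost surely $Y(x)=-|x|+o(|x|)$. So (a) and (b) give
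$$\Big|\frac{R_k(t)^2}{R_k(u)^2}-g(t)\Big|\le o_{\mathbb P}(1)\,e^{-\tau|x(t)|}\ \text{ on }[t_n,n],\qquad g(t)\le O_{\mathbb P}(1)\,e^{-\tau|x(t)|}\ \text{ on }[0,n]. \tag{5.1}$$

For a deterministic Borel set $A\subset[0,n]$ put $m_i(A)=|\{t\in A:\lfloor v(t)\rfloor=i\}|$. Put $m_i=m_i([0,n])$ and $I=\lfloor v(u)\rfloor$. Then
$$\int_0^ng\ge m_I\min_{|x|\le1}e^{2Y(\tau x)}.$$
Since $\mathbb P(I=l)=m_l/n$, every integer $i$ satisfies $\mathbb E[m_{I+i}(A)/m_I]\le|A|/n$. Summing over $i$ gives, for $K\ge0$,
$$\mathbb E\Big[\frac1{m_I}\int_{A\cap\{|x(t)|\ge K\}}e^{-\tau|x(t)|}dt\Big]\le Ce^{-\tau K}\frac{|A|}n. \tag{5.2}$$

Take $K=0$. With $A=[0,n]$, the integral of the first error in (5.1) is $o_{\mathbb P}(1)\int_0^ng$. With $A=[0,t_n]$, we get $\int_0^{t_n}g=o_{\mathbb P}(1)\int_0^ng$. Also $\mathbb E\mu_k([0,t_n])\to0$ by (a). Normalizing proves (c). ∎

### Corollary 2

By Theorem 1, it suffices to treat the measure proportional to $g(t)\,dt$, with $u=nU$.

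(i) For each $s\in(0,1]$ we have $x(ns)\to c\log(s/U)$. The function $e^{2Y}$ is almost surely bounded and continuous, so dominated convergence applies.

(ii) For each $\eta>0$, the infimum of $|x(t)|$ over $|t-u|\ge\eta n$ tends to infinity. By (5.1) and (5.2), the normalized mass of this region tends to $0$ in probability.

(iii) Here $\Lambda=o(u)$. The uniform convergence theorem for regularly varying functions gives $\tau x(u+\Lambda s)\to s$ for each $s$.

By (A), the index of regular variation of $a^2$ is negative. Hence $\inf_{[\sqrt n,n]}a^2\sim a(n)^2$, and $a(n)^2/a(u)^2$ has a positive limit. So there is $c_U>0$ such that, for large $n$, $\tau|x(u+\Lambda s)|\ge c_U|s|$ whenever $u+\Lambda s\in[\sqrt n,n]$. By monotonicity of $v$, the same holds on $[0,n]$ with $c_U/2$. Dominated convergence gives
$$g(u+\Lambda\,\cdot)\,\mathbf 1_{[0,n]}(u+\Lambda\,\cdot)\to e^{2Y}\quad\text{in }L^1(\mathbb R).$$

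Joint convergence and independence follow from the independence of the $(U_j,Y_j)$. ∎

### Corollary 3

Let $G$ be bounded and continuous, and put $G_k=\mathbb E[G(\sqrt{E_k},\mathcal O_k)\mid X]$. Let $\bar G(\kappa)$ be the expectation of $G$ under the limit law at $\kappa$. By (2.2),
$$\frac1{\#\{k:E_k\in J\}}\sum_{E_k\in J}G_k=\frac1{|\sqrt J|}\int_{\sqrt J}G_{\lceil n\kappa/\pi\rceil}\,d\kappa+o(1),$$
uniformly in $X$.

Almost every pair $(\kappa,\kappa')$ is non-resonant. For such a pair, Corollary 2 with two indices gives
$$\mathbb E\big[(G_{\lceil n\kappa/\pi\rceil}-\bar G(\kappa))(G_{\lceil n\kappa'/\pi\rceil}-\bar G(\kappa'))\big]\to0 .$$
Integrate over $(\kappa,\kappa')$ and use dominated convergence. The average converges in $L^2$ to $|\sqrt J|^{-1}\int_{\sqrt J}\bar G$. Applying this to a countable convergence-determining family of functions $G$ completes the proof. ∎
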